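# A short proof of the Gromov hyperbolicity of the minimal metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fiacchi proved that a bounded strongly minimally convex domain in $\mathbb R^n$, $n\ge3$, is Gromov hyperbolic for the minimal metric, and that its Gromov compactification is its Euclidean closure. We give a short proof of both statements, for $C^2$ boundaries, which uses no earlier estimate for the minimal metric. We show that, for a suitable defining function $u$, the map $x\mapsto(x,\sqrt{-u(x)})$ is a bi-Lipschitz embedding of the domain into real hyperbolic space. This needs only the sub-mean value inequality, Taylor's formula and one explicit curve.

## 1. Introduction

Let $D\subset\mathbb R^n$, $n\ge 3$, be a bounded domain, and let $\mathbb D$ be the unit disc, with coordinate $\zeta=a+ib$. A *conformal harmonic disc* in $D$ is a harmonic map $f:\mathbb D\to D$ with $|f_a|=|f_b|$ and $f_a\cdot f_b=0$. The *minimal metric* of Forstnerič and Kalaj [FK] is
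$$
g_D(x,v)=\inf\{1/r:\ r>0,\ f \text{ a conformal harmonic disc in } D,\ f(0)=x,\ f_a(0)=rv\}.
$$
The *minimal distance* $\rho_D(x,y)$ is the infimum of $\int g_D(\sigma,\dot\sigma)$ over piecewise $C^1$ curves $\sigma$ in $D$ from $x$ to $y$.

A *defining function* of $D$ is a $C^2$ function $u$ on a neighbourhood of $\overline D$ with $D=\{u<0\}$, $\partial D=\{u=0\}$ and $\nabla u\ne0$ on $\partial D$. The domain is *strongly minimally convex* if it has a defining function such that, near $\partial D$, the trace $\operatorname{tr}_\Lambda\operatorname{Hess}u$ is positive on every 2-plane $\Lambda\subset\mathbb R^n$.

In a metric space $(X,d)$ put $(x|y)_o=\frac12\big(d(x,o)+d(y,o)-d(x,y)\big)$. The space is *Gromov hyperbolic* if there is $\delta\ge0$ such that $(x|y)_o\ge\min\{(x|z)_o,(y|z)_o\}-\delta$ for all $x,y,z,o$. We write $\overline X^G$ for its Gromov compactification.

**Theorem A** (Fiacchi [F, Theorem 1.1]). *Let $D\subset\mathbb R^n$, $n\geq 3$, be a bounded strongly minimally convex domain. Then $(D,\rho_D)$ is Gromov hyperbolic, and the identity of $D$ extends to a homeomorphism $\overline D^G\to\overline D$.*

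This answered a question of Drinovec Drnovšek and Forstnerič [DF, Problem 12.7], who had proved that $\rho_D$ is complete.

### Earlier proofs

The known proofs have two stages.

The first stage is a two-sided estimate of $g_D$ near $\partial D$ [F, §3]. The upper bound comes from the Forstnerič–Kalaj formula for the minimal metric of the ball. The lower bounds come from [DF, §§7–9], which develops a Sibony-type pseudometric and a localization theorem, and adapts a method of Ivashkovich and Rosay.

The second stage derives hyperbolicity from this estimate. Three routes are available.

* Fiacchi [F, §4] follows Balogh and Bonk [BB]. By a case analysis he compares a model Finsler distance with a Bonk–Schramm filling metric [BS] over $\partial D$. This uses the connectedness of $\partial D$.
* Wang and Zimmer [WZ] prove a general criterion for metrics that expand near the boundary, by establishing a linear isoperimetric inequality. They deduce the hyperbolicity assertion of Theorem A.
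* Guo and Wang [GW, §2] give a shorter route to a criterion of this kind, which they apply to the Kobayashi metric. It rests on the theorem of Bonk, Heinonen and Koskela [BHK] that the quasihyperbolic metric of a uniform space is Gromov hyperbolic.

All three also use the quasi-isometry invariance of hyperbolicity, and hence the Morse lemma. Sharper distance estimates, near boundary points that are also locally convex, are due to Fiacchi and Nikolov [FN].

### What is new

Let $\mathbb H=\{(x,t)\in\mathbb R^n\times\mathbb R:t>0\}$ be real hyperbolic space, with metric $(|dx|^2+dt^2)/t^2$ and distance $d_{\mathbb H}$.

**Theorem B.** *Let $D$ be as in Theorem A. There are a defining function $u$ and a constant $A\ge1$ such that $\Phi(x)=\big(x,\sqrt{-u(x)}\big)$ satisfies*
$$
A^{-1}\rho_D(x,y)\le d_{\mathbb H}(\Phi(x),\Phi(y))\le A\,\rho_D(x,y)\qquad(x,y\in D).
$$

For the unit ball and $u=|x|^2-1$, the map $\Phi$ is the classical isometry from the Klein model to the hemisphere model [CFKP]. To my knowledge it has not been used for the minimal metric of other domains.

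Our proof simplifies both stages.

1. The estimate of $g_D$ (Lemma 1) is known, but its proof here is new. One application of the sub-mean value inequality gives the normal and tangential lower bounds together, on all of $D$. One flat disc gives the upper bound.
2. Hyperbolicity and the boundary are both inherited from $\mathbb H$ through $\Phi$. No filling metric, isoperimetric inequality or theory of uniform spaces is needed. Nor do we need collar coordinates or the connectedness of $\partial D$. Completeness of $\rho_D$ is a by-product.

Sections 2–4 prove Theorem B from the definitions. Section 5 deduces Theorem A from it, using the Morse lemma in $\mathbb H$ and the basic properties of the Gromov compactification.

## 2. The defining function

We begin with a standard normalization (compare [DF, §9]). Using a cutoff function, we may assume that $u$ is defined on $\mathbb R^n$, positive outside $\overline D$, and constant outside a compact set. We may further assume that
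$$
\operatorname{tr}_\Lambda\operatorname{Hess}u\ge4\quad\text{on all of }\overline D,\text{ for every 2-plane }\Lambda. \tag{1}
$$

Indeed, choose $c>0$ such that these traces are positive on $\{-2c\le u\le0\}$. Let $\chi$ be smooth, convex and constant on $(-\infty,-2c]$, with $\chi'>0$ on $(-2c,\infty)$ and $\chi(0)=0$. The traces on 2-planes of
$$
\operatorname{Hess}(\chi\circ u)=\chi'(u)\operatorname{Hess}u+\chi''(u)\,du\otimes du
$$
are nonnegative on $\overline D$ and positive on the compact set $\{-c\le u\le0\}$. Take $\psi\in C_c^\infty(D)$ equal to $|x|^2$ near $\{u\le-c\}$. For small $\eta>0$, the function $\chi\circ u+\eta\psi$ is a defining function with positive traces on all of $\overline D$. A large multiple of it satisfies (1).

Fix this $u$. Its first and second derivatives are bounded, so there is $M\ge1$ with
$$
|u(x+w)-u(x)-\nabla u(x)\cdot w|\le M|w|^2\qquad(x,w\in\mathbb R^n). \tag{2}
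$$
Put $h=\sqrt{-u}$ on $\overline D$, so that $\Phi(x)=(x,h(x))$. In Sections 3 and 4, constants implied by $\lesssim$, $\gtrsim$ and $O(\cdot)$ depend only on $u$.

## 3. The infinitesimal estimate

For $x\in D$ define a norm on $\mathbb R^n$ by
$$
\|v\|_x=\frac{|v|}{h(x)}+\frac{|\nabla u(x)\cdot v|}{h(x)^2}.
$$

**Lemma 1.** *For all $x\in D$ and $v\in\mathbb R^n$,*
$$
\frac{\|v\|_x}{2M+4}\le g_D(x,v)\le 2M\|v\|_x .
$$

*Proof.* We may assume $v\neq0$. Write $h=h(x)$.

*Lower bound.* Let $f$ be a conformal harmonic disc in $D$ with $f(0)=x$ and $f_a(0)=rv$. Put $w=f-x$. By harmonicity, conformality and (1),
$$
\Delta(u\circ f)=\operatorname{Hess}u(f_a,f_a)+\operatorname{Hess}u(f_b,f_b)\ge4|f_a|^2=\Delta|w|^2 .
$$
So $u\circ f-|w|^2$ is subharmonic, and its value at $0$ is $-h^2$. Fix $0<s<1$, and let $\langle\cdot\rangle$ denote the mean over the circle $\zeta=se^{i\theta}$. Since $u\circ f<0$, the sub-mean value inequality reads
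$$
\big\langle\,|u\circ f|+|w|^2\,\big\rangle\le h^2. \tag{3}
$$

By (2) we have $|\nabla u(x)\cdot w|\le h^2+|u\circ f|+M|w|^2$. Hence (3) gives $\langle|\nabla u(x)\cdot w|\rangle\le(M+1)h^2$. By Cauchy–Schwarz, (3) also gives $\langle|w|\rangle\le h$. Together,
$$
\big\langle\|w\|_x\big\rangle\le M+2 .
$$
As $w$ is harmonic, its first Fourier coefficient is $2\langle w\cos\theta\rangle=s\,f_a(0)=srv$. Therefore $sr\|v\|_x\le2M+4$. Letting $s\to1$ gives $1/r\ge\|v\|_x/(2M+4)$, as required.

*Upper bound.* By homogeneity, assume $\|v\|_x=1/(2M)$. Since $n\ge3$, there is a vector $v'$ with $|v'|=|v|$ that is orthogonal to both $v$ and $\nabla u(x)$. The map $f(a+ib)=x+av+bv'$ is conformal and harmonic. By (2), on $\mathbb D$ we have
$$
u\circ f\le-h^2+|\nabla u(x)\cdot v|+M|v|^2\le h^2\Big(-1+\frac1{2M}+\frac1{4M}\Big)<0 .
$$
Thus $f(\mathbb D)\subset D$, and $g_D(x,v)\le1=2M\|v\|_x$. ∎

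## 4. Proof of Theorem B

The vector $d\Phi_x(v)=\big(v,\,-\nabla u(x)\cdot v/(2h(x))\big)$ is based at height $h(x)$, so its hyperbolic length is at most $\|v\|_x$. Integrating Lemma 1 along curves gives
$$
d_{\mathbb H}(\Phi(x),\Phi(y))\le(2M+4)\,\rho_D(x,y).
$$
For the reverse inequality, let $x\ne y$. We take a Euclidean-short curve from $\Phi(x)$ to $\Phi(y)$ and push its projection away from $\partial D$.

**The curve.** The graphs of $h$ and $-h$ over $\overline D$ together form the compact connected set
$$
S=\{(z,t)\in\mathbb R^n\times\mathbb R:\ u(z)+t^2=0\}.
$$
The gradient $(\nabla u,2t)$ does not vanish on $S$. So $S$ is a $C^2$ hypersurface without boundary, and
$$
t^2+|\nabla u(z)|^2\gtrsim1\quad\text{on }S. \tag{4}
$$

On a compact connected hypersurface, intrinsic distance is at most a constant times Euclidean distance. (For nearby points, lift a segment in a local graph chart. For the other pairs, use that the intrinsic diameter is finite.) So $\Phi(x)$ is joined to $\Phi(y)$ in $S$ by a piecewise $C^1$ curve $(\gamma(s),t(s))$, $0\le s\le L$, of unit Euclidean speed, with
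$$
L\lesssim|\Phi(x)-\Phi(y)|\lesssim1 .
$$
The coordinate $t(s)$ is allowed to change sign. Put
$$
m(s)=\min\{s,L-s\},\qquad q=|t|+2m,\qquad \sigma=\gamma-\varepsilon m^2\,\nabla u(\gamma).
$$
Here $\varepsilon>0$ depends only on $u$ and is so small that $M\varepsilon m^2\le\frac12$. This is possible because $m\lesssim1$. The curve $\sigma$ is piecewise $C^1$ and joins $x$ to $y$. Also $q>0$ on $[0,L]$.

**Its speed.** By (2) and the identity $u(\gamma)=-t^2$,
$$
-u(\sigma)\ge t^2+\tfrac{\varepsilon}{2}\,m^2|\nabla u(\gamma)|^2 .
$$
By (4) and $m\lesssim1$, we have $m^2\lesssim t^2+m^2|\nabla u(\gamma)|^2$. Hence $-u(\sigma)\gtrsim q^2$. So $\sigma$ lies in $D$, and $h(\sigma)\gtrsim q$.

Next, $\sigma=\gamma+O(m)$ and $\dot\sigma=\dot\gamma+O(m)$. Thus $|\dot\sigma|\lesssim1$ and
$$
\nabla u(\sigma)\cdot\dot\sigma=\nabla u(\gamma)\cdot\dot\gamma+O(m)=-2t\dot t+O(m)=O(q).
$$
Lemma 1 now gives $g_D(\sigma,\dot\sigma)\lesssim1/q$.

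**Its length.** Since $|\dot t|\le1$, we have $q(s)\ge h(x)+s$ and $q(L-s)\ge h(y)+s$ for $0\le s\le L/2$. Therefore
$$
\rho_D(x,y)\lesssim\int_0^L\frac{ds}{q}\le\log\Big(1+\frac{L}{h(x)}\Big)+\log\Big(1+\frac{L}{h(y)}\Big). \tag{5}
$$

On the other hand, a curve in $\mathbb H$ starting at $\Phi(x)$ has height at most $h(x)+s$ after Euclidean length $s$. Hence
$$
d_{\mathbb H}(\Phi(x),\Phi(y))\ge\log\Big(1+\frac{|\Phi(x)-\Phi(y)|}{h(x)}\Big), \tag{6}
$$
and likewise with $h(y)$ in the denominator. Recall that $L\lesssim|\Phi(x)-\Phi(y)|$, and that $\log(1+C\tau)\le C\log(1+\tau)$ for $C\ge1$ and $\tau\ge0$. So (5) and (6) give $\rho_D(x,y)\lesssim d_{\mathbb H}(\Phi(x),\Phi(y))$. ∎

The curve $\sigma$ is modelled on the double cone arcs in uniform domains [GO]. Inequality (6) is the half-space case of an inequality of Gehring and Palka [GP].

## 5. Proof of Theorem A

We use three textbook facts, for which see [BH, §§III.H.1 and III.H.3]. We write $[x,y]$ for a geodesic segment.

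* **(a) Morse lemma in $\mathbb H$.** For every $A\geq 1$ there is $R$ such that the image of any $A$-bi-Lipschitz map of a compact interval into $\mathbb H$ is within Hausdorff distance $R$ of the geodesic segment with the same endpoints. (The appendix recalls the proof.)
* **(b)** A geodesic space is Gromov hyperbolic if and only if, for some $\delta$, its geodesic triangles are $\delta$-slim: each side lies within distance $\delta$ of the union of the other two. In that case $|(x|y)_o-\operatorname{dist}(o,[x,y])|$ is uniformly bounded. Triangles in $\mathbb H$ are $1$-slim.
* **(c)** If $X$ is proper, geodesic and Gromov hyperbolic, then $\overline X^G$ is compact and metrizable, and contains $X$ as a dense open subset. A sequence $(x_i)$ in $X$ converges to a boundary point if and only if $(x_i|x_j)_o\to\infty$ as $i,j\to\infty$. The space $\overline{\mathbb H}^G$ is the closed half-space together with $\infty$.

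**Hyperbolicity.** The set $\Phi(D)=S\cap\mathbb H$ is closed in $\mathbb H$. By Theorem B, $\rho_D$ is therefore a proper metric inducing the Euclidean topology. It is a length metric by construction, so it is geodesic by the Hopf–Rinow theorem [BH, I.3.7].

By Theorem B and (a), the image $\Phi([x,y])$ of any $\rho_D$-geodesic is within Hausdorff distance $R$ of $[\Phi(x),\Phi(y)]$. Since triangles in $\mathbb H$ are $1$-slim, triangles in $(D,\rho_D)$ are $A(2R+1)$-slim. Thus $(D,\rho_D)$ is Gromov hyperbolic.

**The compactification.** Fix $o\in D$. The same Hausdorff bound gives
$$
A^{-1}\rho_D(o,[x,y])-R\le d_{\mathbb H}\big(\Phi(o),[\Phi(x),\Phi(y)]\big)\le A\,\rho_D(o,[x,y])+R .
$$
By (b) and (c), a sequence $(x_i)$ in $D$ therefore converges to a boundary point of $\overline D^G$ if and only if $\Phi(x_i)=(x_i,h(x_i))$ converges to a boundary point of $\mathbb H$. Since $\Phi(D)$ is bounded in $\mathbb R^{n+1}$, this happens exactly when $(x_i)$ converges to a point of $\partial D$.

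So $\overline D^G$ and $\overline D$ are compact metrizable spaces that contain $D$ densely, and the same sequences of $D$ converge in both. Define $\iota:\overline D^G\to\overline D$ by sending the limit of such a sequence in $\overline D^G$ to its limit in $\overline D$. Interleaving two sequences shows that $\iota$ is well defined and injective. It is onto, and it is the identity on $D$.

Finally, fix metrics on the two spaces and let $p_i\to p$ in $\overline D^G$. Choose $x_i\in D$ within $1/i$ of $p_i$ in $\overline D^G$ and within $1/i$ of $\iota(p_i)$ in $\overline D$. Then $x_i\to p$ in $\overline D^G$, so $x_i\to\iota(p)$ in $\overline D$, and hence $\iota(p_i)\to\iota(p)$. Thus $\iota$ is a continuous bijection between compact metrizable spaces, and so is a homeomorphism. ∎

## Appendix: the classical proof of (a)

Let $\alpha$ be the $A$-bi-Lipschitz path, $\ell$ the geodesic line through its endpoints, and $\pi$ the nearest point projection onto $\ell$. In Fermi coordinates about $\ell$ the metric of $\mathbb H$ is $dr^2+\cosh^2 r\,dz^2+\sinh^2r\,d\omega^2$. So $\pi$ shrinks lengths at distance $r$ from $\ell$ by a factor of at least $\cosh r$.

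Fix $r>0$ with $\cosh r=2A^2$. If $(s_1,s_2)$ is a maximal interval on which $d_{\mathbb H}(\alpha,\ell)>r$, then
$$
\frac{s_2-s_1}{A}\le d_{\mathbb H}(\alpha(s_1),\alpha(s_2))\le2r+\frac{A(s_2-s_1)}{2A^2},
$$
so $s_2-s_1\le4Ar$. Hence $d_{\mathbb H}(\alpha,\pi\circ\alpha)\le R_0:=(1+2A^2)r$ everywhere.

The path $\pi\circ\alpha$ covers the geodesic segment between the endpoints. Any excursion of $\pi\circ\alpha$ outside that segment begins and ends at the same point, so it lasts at most $2AR_0$. Thus $R=(1+2A^2)R_0$ works. ∎
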